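\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\ip#1#2{\langle #1,#2\rangle}
\def\Sn{\mathbb{S}^n}
\numberwithin{equation}{section}
\begin{document}
\title[Weinstock's inequality in rank-1 symmetric spaces]{Weinstock's inequality in noncompact rank-1 symmetric spaces and in spheres of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\overline M$ be either a noncompact rank-1 symmetric space or a round sphere of sufficiently large dimension. Let $\Omega\subset\overline M$ be a bounded convex domain and $\nu_1(\Omega)$ its first nonzero Steklov eigenvalue. We prove
$$\nu_1(\Omega)\le \nu_1(B(R)),$$
where $B(R)$ is the convex geodesic ball with the same boundary area as $\Omega$. Only geodesic balls give equality. In the noncompact case it is enough that $\Omega$ be outward minimizing. In the remaining spheres we prove the inequality for $R\le\pi/6$. We also show that, among all domains of given volume in a hemisphere of dimension at least five, geodesic balls need not maximize $\nu_1$.
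\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega$ be a bounded domain with Lipschitz boundary $M$ and outer unit normal $\eta$ in an $n$-dimensional Riemannian manifold $\overline M$. The Steklov eigenvalues of $\Omega$ are the numbers $\nu$ for which
\begin{equation*}
\Delta u=0\ \text{ in }\Omega,\qquad \frac{\partial u}{\partial\eta}=\nu u\ \text{ on }M
\end{equation*}
has a nonzero solution. They form a sequence $0=\nu_0<\nu_1\le\nu_2\le\cdots$, and
\begin{equation}\label{ray}
\nu_1(\Omega)=\min\Big\{\frac{\int_\Omega|\nabla u|^2}{\int_Mu^2}\ \Big|\ \int_Mu=0\Big\}.
\end{equation}
We write $|\Omega|$ for the volume and $|M|$ for the boundary area.

Weinstock \cite{W} proved that the disc maximizes $\nu_1$ among simply connected plane domains of given perimeter. With the volume prescribed instead, the ball is the maximizer among all domains. This was proved by Brock \cite{Br} in $\mathbb R^n$, and by Binoy and Santhanam \cite{BS} in every noncompact rank-1 symmetric space; see also \cite{CR}.

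Prescribing the boundary area is more delicate. In $\mathbb R^n$, $n\ge3$, the ball is not optimal among contractible domains \cite{FS}, but Bucur, Ferone, Nitsch and Trombetti \cite{BFNT} proved that it is optimal among convex ones. Colbois, Girouard, Gordon and Sher \cite[Open Question 4.27]{CGGS} asked whether this remains true in hyperbolic space and in the sphere.

For real hyperbolic space the answer is now known. Gu, Li and Wan \cite{GLW1} treated star-shaped mean convex domains for $n\ge4$, the case $n=3$ was settled in \cite{GLW2,SWW}, and Gao, Wei and Zhou \cite{GWZ} treated outward minimizing domains. These works rely on the inverse mean curvature flow. Our first result covers all the spaces considered in \cite{BS}, and its proof uses no flow. We call $\Omega$ \emph{outward minimizing} if $|\partial\Omega|\le|\partial E|$ for every bounded open set $E\supset\Omega$, area being Hausdorff measure.

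\begin{theorem}\label{thm1}
Let $\overline M$ be a noncompact rank-1 symmetric space. Let $\Omega\subset\overline M$ be a bounded Lipschitz domain which is convex or, more generally, outward minimizing. Then
$$\nu_1(\Omega)\le\nu_1(B(R)),$$
where $B(R)$ is a geodesic ball with $|\partial B(R)|=|\partial\Omega|$. Equality holds exactly when $\Omega$ is a geodesic ball.
\end{theorem}

Here $\nu_1(B(R))$ decreases with $R$. In view of Kalaj's isoperimetric inequality \cite{K}, Theorem \ref{thm1} therefore sharpens the bound of \cite{BS} for these domains. The proof does not use \cite{K}.

We now turn to the compact case. Binoy and Santhanam observed that their argument breaks down there, and Castillon and Ruffini \cite{CR} found a counterexample to the inequality at fixed volume on the sphere. For the Neumann problem it suffices to stay inside a hemisphere \cite{AB}. For the Steklov problem it does not.

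\begin{theorem}\label{thm2}
For every $n\ge5$ there is a smooth domain $\Omega$, with closure in an open hemisphere of $\Sn$, such that $\nu_1(\Omega)>\nu_1(B)$ for the geodesic ball $B$ of the same volume.
\end{theorem}

Nevertheless, the spherical half of the question in \cite{CGGS} has a positive answer in all but finitely many dimensions. A \emph{convex domain} of the unit sphere $\Sn$ is a nonempty intersection of $\Sn$ with an open convex cone other than $\mathbb R^{n+1}$. Its boundary area is at most that of the equator.

\begin{theorem}\label{thm3}
There is an integer $n_0$ with the following property. Let $\Omega\subset\Sn$, $n\ge3$, be a convex domain, and define $R\in(0,\pi/2]$ by $|\partial B(R)|=|\partial\Omega|$. If $n\ge n_0$, or if $R\le\pi/6$, then
$$\nu_1(\Omega)\le\nu_1(B(R)).$$
Equality holds exactly when $\Omega$ is a geodesic ball.
\end{theorem}

For $n=2$ the inequality follows from Weinstock's conformal argument. We have not computed $n_0$, and our proof gives a large value. The case $3\le n<n_0$, $R>\pi/6$ is not settled here.

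For Theorem \ref{thm3} we replace the usual radial test functions by the $n+1$ coordinate functions, extended inwards along the parallel sets of $M$. Parallel sets go back to Payne and Weinberger \cite{PW}, and were used for the Robin problem on the sphere in \cite{ACCNT}. One of our $n+1$ functions is superfluous on a ball. To remove it, we bound the centre of mass of $\Omega$ from below in terms of the isoperimetric deficit, uniformly in the dimension (Theorem \ref{stab}).

We refer to \cite{Sa} and \cite[Section 6.5]{SW} for the Crofton and Steiner formulas on the sphere. Throughout, $\Delta=\operatorname{div}\nabla$, and $C$ denotes positive absolute constants. In particular $C$ never depends on $n$.

\section{First eigenvalue of geodesic balls and annuli}
Let $\overline M$ be $\Sn$, or the hyperbolic space of real dimension $n$ over $\mathbb K=\mathbb R,\mathbb C,\mathbb H$ or $\mathbb Ca$. Put $k=\dim_{\mathbb R}\mathbb K$. Fix $p\in\overline M$ and let $(\rho,\theta)$ be polar coordinates at $p$, with $\theta$ a unit vector of $T_p\overline M$. The open ball and the sphere of radius $r$ about $p$ are $B(r)$ and $S(r)$.

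The volume density is $\phi=\ell_1\cdots\ell_{n-1}$. On $\Sn$ every $\ell_i$ is $\sin r$. In the noncompact case, with the usual normalization, $n-k$ of the $\ell_i$ equal $\sinh r$ and $k-1$ equal $\frac12\sinh2r$. Put
$$h=\frac{\phi'}{\phi},\qquad \lambda=-h'=\sum_i\ell_i^{-2},\qquad g(r)=\frac1{\phi(r)}\int_0^r\phi=\frac{|B(r)|}{|S(r)|},\qquad \nu=\frac{g'}g .$$
Then
\begin{equation}\label{ode}
g'+hg=1,\qquad g''+hg'=\lambda g,\qquad \nu'=\lambda-\nu^2-h\nu,
\end{equation}
and $g'>0$ because $(\phi g')'=\phi\lambda g$. The functions $g(\rho)\theta_i$ are harmonic and satisfy
$$\sum_i|\nabla(g\theta_i)|^2=Q(\rho),\qquad Q=(g')^2+\lambda g^2 .$$
They are first Steklov eigenfunctions of $B(R)$. For the noncompact spaces see \cite[Section 2]{BS} and \cite{CR}; on $\Sn$ this follows by separation of variables. Thus
\begin{equation}\label{ball}
\nu_1(B(R))=\nu(R),\qquad \int_{B(R)}Q=\nu(R)\,g(R)^2\,|S(R)| .
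\end{equation}

\begin{lemma}\label{mono}
In the noncompact case $g'$ and $\lambda g^2$ are strictly decreasing, and $\lambda g^2-(g')^2$ is nonnegative and nonincreasing.
\end{lemma}
\begin{proof}
Let $F=\tanh(r/2)$ if $k=1$ and $F=\tanh r$ if $k\ge2$. Then $\mu=F'/F$ equals $\min_i\ell_i^{-1}$. A computation gives
$$F''+hF'-\lambda F=\begin{cases}(n-2)F'\tanh(r/2),&k=1,\\ 2(k-2)F'\tanh r,&k\ge2,\end{cases}$$
which is nonnegative. So $\phi(F'g-Fg')$ is nondecreasing. It vanishes at $0$, hence $\nu\le\mu$. In particular $\nu^2\le\lambda$ and $\nu<\coth r$.

The quantity $-\lambda'/2=\sum_i(\ell_i'/\ell_i)\ell_i^{-2}$ is at least $h\mu^2$, and also at least $\lambda\coth r$. Therefore
$$(\lambda g^2-(g')^2)'=g^2(\lambda'+2h\nu^2)\le0,\qquad(\lambda g^2)'=g^2(\lambda'+2\lambda\nu)<0 .$$
Differentiating \eqref{ode} gives $(\phi g'')'=\phi(\lambda g^2)'/g<0$, so $g''<0$.
\end{proof}

On the sphere we need two more functions:
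\begin{equation}\label{alpha}
\alpha=\Big(\log\frac g{\sin r}\Big)'=\nu-\cot r=\frac1g-n\cot r,\qquad\gamma=\sin r-\alpha\cos r .
\end{equation}

\begin{lemma}\label{sph}
On $\Sn$, for $0<r<\pi/2$, the function $\alpha$ is increasing and
$$0<\alpha\le\min(\sqrt n,\tan r),\qquad 0\le n\gamma=(\alpha'+\alpha^2)\sin r+\alpha\cos r\le\min\Big(n,\frac2{\cos^2r}\Big)\sin r .$$
\end{lemma}
\begin{proof}
By \eqref{ode},
\begin{equation}\label{ric}
\alpha'=n-\alpha^2-(n+1)\alpha\cot r,\qquad\alpha(0)=0,\quad\alpha'(0)=\frac n{n+2}.
\end{equation}
Hence $\alpha''=-(2\alpha+(n+1)\cot r)\alpha'+(n+1)\alpha/\sin^2r$. At a first zero of $\alpha'$ we would have $\alpha''>0$, which is impossible. So $\alpha'>0$, and \eqref{ric} gives the bounds for $\alpha$ and the formula for $n\gamma$. It follows that $\alpha''\le(n+1)(\sec^2r-\alpha')\cot r$, so $\alpha'$ never reaches the increasing function $\sec^2r$. Thus $n\gamma\le(\sec^2r+\tan^2r+1)\sin r$. Finally $0\le\gamma\le\sin r$ because $0<\alpha\le\tan r$.
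\end{proof}

The integrals $W_j=\int_0^{\pi/2}\sin^jr\,dr$ decrease with $j$ and satisfy $W_{j-1}W_j=\pi/(2j)$. Since $g(\pi/2)=W_{n-1}$ on $\Sn$,
\begin{equation}\label{wallis}
\frac\pi{2n}<g(\pi/2)^2<\frac\pi{2(n-1)} .
\end{equation}

\begin{proof}[Proof of theorem \ref{thm2}]
For $n\ge5$ we have $n^2/(n-1)^2\le25/16<\pi/2$. By \eqref{ode} and \eqref{wallis}, at $r=\pi/2$,
$$g^2\nu'=(n-1)g^2-1>\frac1{n-1}.$$
Fix $R<\pi/2$ and $a$ with $1/(n-1)<a<g(R)^2\nu'(R)$. Let $\Omega=B(R)\setminus\overline{B(\varepsilon)}$ and $v(r)=\int_0^r\phi$. As $\varepsilon\to0$, the ball $B$ of the same volume has
$$\nu_1(B)=\nu(R)-(\nu'(R)+o(1))\frac{v(\varepsilon)}{\phi(R)} .$$
The positive function $u=(v+av(\varepsilon))/\phi$ solves $u''+hu'=\lambda u$, and
$$\nu_*:=\frac{u'(R)}{u(R)}=\nu(R)-\Big(\frac a{g(R)^2}+o(1)\Big)\frac{v(\varepsilon)}{\phi(R)},\qquad
-\frac{u'(\varepsilon)}{u(\varepsilon)}\sim\Big(n-1-\frac n{1+a}\Big)\frac1\varepsilon .$$
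For small $\varepsilon$ we therefore have $\nu_1(B)<\nu_*<-u'(\varepsilon)/u(\varepsilon)$. Expanding $\int_\varepsilon^R(w'-wu'/u)^2\phi\ge0$ gives, for every $w$,
$$\int_\varepsilon^R((w')^2+\lambda w^2)\phi\ \ge\ \Big[\frac{u'}uw^2\phi\Big]_\varepsilon^R\ \ge\ \nu_*\big(w(R)^2\phi(R)+w(\varepsilon)^2\phi(\varepsilon)\big).$$
So all eigenvalues of $\Omega$ belonging to nonconstant spherical harmonics are at least $\nu_*$. The only nonzero radial eigenvalue is $(\phi(\varepsilon)^{-1}+\phi(R)^{-1})/\int_\varepsilon^R\phi^{-1}$, which is asymptotic to $(n-2)/\varepsilon$. Hence $\nu_1(\Omega)\ge\nu_*>\nu_1(B)$ for small $\varepsilon$.
\end{proof}

\section{Proof of theorem \ref{thm1}}
Let $\overline M$ be noncompact. The nearest point projection onto the closure of a bounded convex domain $\Omega$ is $1$-Lipschitz, and it maps $\partial E$ onto $\partial\Omega$ for every bounded open $E\supset\Omega$. So convex domains, and in particular balls, are outward minimizing.

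In $\mathbb R^n$ the next lemma is an inequality of Kwong and Wei \cite{KW}, proved there and in \cite{GWZ} by inverse mean curvature flow.

\begin{lemma}\label{layer}
Let $\Omega$ be outward minimizing with $|M|=|S(R)|$. For any centre $p$,
$$\int_Mg(\rho)\ \ge\ g(R)|M|+\int_\Omega g'(\rho)-\int_{B(R)}g'(\rho).$$
\end{lemma}
\begin{proof}
The boundary of $\Omega\cup B(t)$ lies in $(M\setminus B(t))\cup(S(t)\setminus\Omega)$. Its area is at least $\max(|M|,|S(t)|)$, because both $\Omega$ and $B(t)$ are outward minimizing. Thus
$$|M\setminus B(t)|\ \ge\ |S(t)\cap\Omega|+(|S(R)|-|S(t)|)_+ .$$
Multiply by $g'(t)>0$ and integrate over $t>0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm1}]
We use the test functions of \cite{BS}. Let $p$ minimize the proper $C^1$ function $p\mapsto\int_MG(\operatorname{dist}(p,\cdot))$, where $G(r)=\int_0^rg$. Then $\int_Mg\theta_i=0$ for all $i$, and \eqref{ray} gives
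\begin{equation}\label{test}
\nu_1(\Omega)\int_Mg^2\le\int_\Omega Q .
\end{equation}
Write $B=B(R)$.

Suppose first that $|\Omega|>|B|$. Since $\operatorname{div}(g\nabla\rho)=1$, we have $\int_Mg\ge|\Omega|$, so $\int_Mg^2\ge|\Omega|^2/|M|$. By Lemma \ref{mono}, $Q$ is decreasing, so
$$\int_\Omega Q\le\int_BQ+Q(R)(|\Omega|-|B|)\le\frac{|\Omega|}{|B|}\int_BQ .$$
Now \eqref{test} and \eqref{ball} give $\nu_1(\Omega)\le\nu(R)|B|/|\Omega|<\nu(R)$.

Suppose next that $|\Omega|\le|B|$. From $g^2\ge2g(R)g-g(R)^2$, Lemma \ref{layer} and \eqref{ball},
\begin{equation}\label{psi}
\int_\Omega Q-\nu(R)\int_Mg^2\ \le\ \int_\Omega\Psi-\int_B\Psi,\qquad\Psi=Q-2g'(R)g' .
\end{equation}
By Lemma \ref{mono}, $\Psi(R)=(\lambda g^2-(g')^2)(R)\ge0$. Moreover
$$\Psi(r)-\Psi(R)=(g'(r)-g'(R))^2+(\lambda g^2)(r)-(\lambda g^2)(R).$$
This is positive for $r<R$. For $r>R$ it is negative, since then $0<g'(r)<g'(R)$ and
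$$(g'(R)-g'(r))^2<g'(R)^2-g'(r)^2\le(\lambda g^2)(R)-(\lambda g^2)(r).$$
Hence the right side of \eqref{psi} equals
$$\Psi(R)(|\Omega|-|B|)-\int_{\Omega\triangle B}|\Psi-\Psi(R)|\ \le\ 0 .$$
With \eqref{test} this proves $\nu_1(\Omega)\le\nu(R)$. Equality forces $|\Omega\triangle B|=0$, that is, $\Omega=B$.
\end{proof}

\section{Centre of mass of domains in the sphere}
From now on $\overline M=\Sn\subset\mathbb R^{n+1}$, $n\ge3$. Given a centre $p$ and a radius $R$, we write
$$z=\ip xp=\cos\rho,\qquad c=\cos R,\qquad s=\sin R,$$
$$b(\Omega)=\int_\Omega x\in\mathbb R^{n+1},\qquad b_R=\int_{B(R)}z=\frac{s\,|S(R)|}n .$$
In this section $R$ is determined by the volume of $\Omega$.

\begin{theorem}\label{stab}
Let $\Omega\subset\Sn$ be a Lipschitz domain with $|\Omega|=|B(R)|$, $0<R<\pi$. Then
$$b_R-|b(\Omega)|\ \le\ C\,(c^2+n^{-2/3})\,\big(|\partial\Omega|-|S(R)|\big).$$
\end{theorem}

Gaussian estimates of this kind are due to Eldan \cite{El} and to Barchiesi, Brancolini and Julin \cite{BBJ}. A quantitative isoperimetric inequality on $\Sn$, with a constant depending on $n$, is proved in \cite{BDF}. Our argument is in the spirit of \cite{BL,El}, with the harmonic extension to hyperbolic space in place of the heat flow.

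Choose $p$ with $b(\Omega)=|b(\Omega)|p$, and put $B=B(R)$, $\beta=|b(\Omega)|/b_R$ and $q=1-\beta^2$. Since $|\Omega|=|B|$,
\begin{equation}\label{bath}
\int_{\Omega\triangle B}|z-c|=b_R(1-\beta).
\end{equation}
In particular $0\le1-\beta\le q\le1$. We first control the second moments of $\Omega$. Matrices carry the Hilbert--Schmidt norm.

\begin{lemma}\label{second}
The trace free matrix $N=\frac{n+1}{b_R}\big(\int_\Omega x\otimes x-\int_Bx\otimes x\big)$ satisfies
$$|N(p,p)|\le Cnq,\qquad|N|^2\le C(n^2c^2+n)\,q .$$
\end{lemma}
\begin{proof}
The first bound follows from \eqref{bath} and $|z^2-c^2|\le2|z-c|$. For the second we may assume $q>0$ and, passing to complements, $c\ge0$. Put $D=\Omega\triangle B$.

Let $A$ be symmetric and trace free with $|A|\le1$. Writing $x=zp+\theta\sin\rho$, we have
$$\ip{Ax}x=a\Big(z^2-\frac{1-z^2}n\Big)+2z\ip vx+\ip{A_0\theta}\theta\sin^2\rho,$$
where $v\perp p$, $A_0$ is trace free on $p^\perp$, and $|a|,|v|,|A_0|\le1$. Constants and $\ip vx$ have the same integral over $\Omega$ as over $B$. So we may subtract from $\ip{Ax}x$ both $2c\ip vx$ and the value of the first term at $z=c$. Put
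$$Y(\theta)=|\ip{A_0\theta}\theta|+\ip v\theta^2\le2 .$$
Using $2|(z-c)\ip vx|\le(z-c)^2+\ip v\theta^2\sin^2\rho$ and $\sin^2\rho\le s^2+|z^2-c^2|$, we obtain
\begin{equation}\label{three}
\frac{b_R}{n+1}|\ip NA|\le C\int_D\big(c|z-c|+(z-c)^2+s^2Y\big).
\end{equation}
It suffices to bound each of the three integrals by $Cb_R(c+n^{-1/2})\sqrt q$. For the first this is \eqref{bath}.

For the second, note that $|D|\le2|B|$ and that $B\cup(-B)$ is a superlevel set of $|z|$. Also $\int_Bz^3=b_R(c^2+2s^2/(n+2))$ and $c|B|\le b_R$. Hence
$$\int_D|z-c|^3\le8\int_Bz^3+8c^3|B|\le Cb_R(c^2+1/n).$$
The Cauchy--Schwarz inequality and \eqref{bath} give the required bound.

For the third, let $G$ be a standard Gaussian vector in $p^\perp$ and let $a_i$ be the eigenvalues of $A_0$. Since $\sum a_i=0$ and $\sum a_i^2\le1$,
$$\mathbb E\,e^{\pm\ip{A_0G}G/4}=\prod_i(1\mp a_i/2)^{-1/2}\le C,\qquad\mathbb E\,e^{\ip vG^2/4}\le\sqrt2 .$$
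By the Cauchy--Schwarz inequality, and Jensen's inequality in the variable $|G|^2$ of mean $n$, the average of $e^{nY/8}$ over $\theta$ is at most $C$. The volume element is $(1-z^2)^{(n-2)/2}dz\,d\theta$, and log-concavity gives $(1-z^2)^{(n-2)/2}\le s^{n-2}e^{nc|z-c|/s^2}$. For $L>16c$ we get
\begin{align*}
\int_Ds^2Y&\le L\int_D|z-c|+\int_{\Sn}\big(s^2Y-L|z-c|\big)_+\\
&\le Lb_Rq+\frac{s^{n+2}}L\int Y^2e^{nY/16}\,d\theta\ \le\ b_R\Big(Lq+\frac C{nL}\Big).
\end{align*}
Take $L=16c+(nq)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{stab}]
Regard $\Sn$ as the boundary of the Poincar\'e ball $H^{n+1}$. For $o\in H^{n+1}$ put
$$K(o,x)=\frac{1-|o|^2}{|o-x|^2},\qquad V(o)=\int_\Omega K^n,\qquad P(o)=\int_{\partial\Omega}K^{n-1}.$$
These are the volume and boundary area of the image of $\Omega$ under a M\"obius map taking $o$ to the origin. We define $R,c,s,\beta,q$ at $o$ by means of that image. By invariance, each pointwise formula below need only be checked at the origin. All derivatives refer to the hyperbolic metric.

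At distance $t$ from the origin in the direction $e$, we have $K=(\cosh t-\ip ex\sinh t)^{-1}$. So at the origin
\begin{equation}\label{hessV}
\nabla V=n\,b(\Omega),\qquad\nabla^2V=n\int_\Omega\big((n+1)x\otimes x-\mathrm{Id}\big),
\end{equation}
and everywhere $\Delta V=0$ and $\Delta P=-(n-1)P$.

Define the smooth function $u$ on $H^{n+1}$ by $\tanh u=c$. Put $I=|S(R)|$ and $J=sI=nb_R$. As functions of $u$,
$$V'=-J,\qquad I'=-(n-1)cI,\qquad J'=-ncJ,\qquad c'=s^2 .$$
Let $\Pi$ be the projection onto $p^\perp$. For $\Omega=B$ the Hessian in \eqref{hessV} equals $cJ(n\,p\otimes p-\Pi)$. It follows that in general
$$\nabla u=-\beta p,\qquad\nabla^2u=c\beta^2\Pi+E,\qquad E=cq(\Pi-n\,p\otimes p)-N .$$
In particular $q=1-|\nabla u|^2$ is smooth, $E$ is trace free, and $\Delta u=nc\beta^2$. The bounds of Lemma \ref{second} hold for $E$ as well.

Let $\mathcal L=\Delta-2nc\ip{\nabla u}{\nabla\,\cdot\,}$. The Ricci curvature of $H^{n+1}$ is $-n$, so Bochner's formula gives
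$$-\tfrac12\mathcal Lq=|\nabla^2u|^2+ns^2\beta^4-n\beta^2=|E|^2-2c\beta^2E(p,p)-n\beta^2q .$$
Also $\ip{\nabla u}{\nabla q}=-2\beta^2E(p,p)$. Thus
$$\mathcal Lq\ge-C(n^2c^2+n)q,\qquad|\ip{\nabla u}{\nabla q}|\le Cnq .$$
Let $w=n^{-1}(c^2+n^{-2/3})^{-1}$, a function of $u$. Then $0<w\le1$, $|w'|\le C$, $|w''|\le Cn$, and $\mathcal Lw=\beta^2(w''-ncw')$. Consequently
\begin{equation}\label{Lwq}
\mathcal L(wq)\ge-C_0nq
\end{equation}
with an absolute constant $C_0$.

Next, $\Delta I=-(n-1)\beta^2I$ and $\Delta J=-ns^2\beta^2J$. The function $\Theta=(P-I)/J$ is nonnegative by the isoperimetric inequality, and it satisfies
\begin{equation}\label{LTheta}
\mathcal L\Theta=\big(ns^2\beta^2-(n-1)\big)\Theta-(n-1)\frac qs\ \le\ \Theta-(n-1)q .
\end{equation}
Fix an absolute $\varepsilon>0$ with $\varepsilon(1+C_0n)\le n-1$ for all $n\ge3$. By \eqref{Lwq} and \eqref{LTheta}, $F=\Theta-\varepsilon wq$ satisfies $\mathcal LF\le F$.

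Since $F$ is bounded below, the Omori--Yau principle \cite{Y} provides points along which $F\to\inf F$, $|\nabla F|\to0$ and $\liminf\Delta F\ge0$. The first order coefficient of $\mathcal L$ is bounded, so $\inf F\ge0$. At the origin this reads
$$|\partial\Omega|-|S(R)|\ge\frac{\varepsilon\,b_R\,q}{c^2+n^{-2/3}},$$
and $b_Rq\ge b_R-|b(\Omega)|$.
\end{proof}

\section{Proof of theorem \ref{thm3}}
We begin with an upper bound for the centre of mass of the boundary.

\begin{lemma}\label{crofton}
Let $K\subset\Sn$ be a convex domain. For every centre $p$ and every $r\in(0,\pi/2]$,
$$\int_{\partial K}(z-\cos r)\ \le\ \int_{B(r)}\sin\rho-\int_K\sin\rho\ \le\ \big(|B(r)|-|K|\big)\sin r .$$
\end{lemma}
\begin{proof}
By Crofton's formula, the integral of a function over a hypersurface is the integral, over all great circles $\Gamma$, of the sum of its values at the intersection points. Since $|\nabla z|=\sin\rho$, the coarea formula then shows that $\int_K\sin\rho$ is the integral of the total variation $T_K$ of $z$ along $\Gamma\cap K$.

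Let $a=\max_\Gamma z$, so that $T_{B(r)}=2(a-\cos r)_+$. Almost every $\Gamma$ either misses $\overline K$, or meets $K$ in an arc of length at most $\pi$ and meets $\partial K$ only at the ends of that arc. In the second case let $z_1,z_2$ be the values of $z$ at the ends. If the arc avoids the minimum point of $z|_\Gamma$, then $T_K\le2a-z_1-z_2$. If it contains that point, then $T_K=2a+z_1+z_2$, and $z_1+z_2\le0$ by the bound on the length. Either way
$$z_1+z_2-2\cos r\le T_{B(r)}-T_K .$$
Integration over $\Gamma$ gives the first inequality.

For the second, $K$ is disjoint from $-K$ and $\sin\rho$ is even in $x$. Hence
$$\int_K(\sin r-\sin\rho)\le\frac12\int_{\Sn}(\sin r-\sin\rho)_+=\int_{B(r)}(\sin r-\sin\rho).\qedhere$$
\end{proof}

Now let $\Omega$ be a convex domain with $|M|=|S(R)|$, $R\le\pi/2$, and let $d$ be the distance to $M$. Put $\Omega_t=\{x\in\Omega:d(x)>t\}$ and $M_t=\partial\Omega_t$. When nonempty, $\overline{\Omega_t}$ is the intersection of the caps $\{\ip x\eta\le-\sin t\}$, where $\eta$ runs through the outer normals of the supporting great spheres of $\Omega$. So $\Omega_t$ is convex. Let $\eta_t$ be its outer normal. In what follows $r$ always stands for $R-t$. Define
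$$\mathcal E(t)=\int_{M_t}\big(1-\ip p{x\cos r-\eta_t\sin r}\big).$$
The integrand is nonnegative, and it vanishes when $\Omega=B(R)$.

\begin{lemma}\label{par}
If $\Omega_t\ne\emptyset$, then $t<R$,
$$|M_t|\le|S(R-t)|,\qquad\text{and}\qquad\mathcal E(t)\le\mathcal E(0)\cos^{n-1}t .$$
\end{lemma}
\begin{proof}
The area comparison is used in \cite{ACCNT}; we recall its proof. For a convex body $K$ in an open hemisphere, the Steiner formula gives the volume of its $\varepsilon$-neighbourhood as
$$|K|+\varepsilon|\partial K|+\tfrac12\varepsilon^2\mathcal M(K)+O(\varepsilon^3).$$
The coefficients are continuous in $K$, and for smooth $K$ the number $\mathcal M(K)$ is the integral of the sum of the principal curvatures. Makowski and Scheuer \cite{MS} proved for smooth convex $K$ that
$$\mathcal M(K)\ge(n-1)|\partial K|\cot\varrho,\qquad\text{where }|S(\varrho)|=|\partial K|,\quad\varrho\le\pi/2 .$$
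By approximation this holds for all such bodies.

By Crofton's formula $|M_t|$ is nonincreasing. For $t>0$ write $|M_t|=|S(\varrho(t))|$ with $\varrho(t)<\pi/2$. The $\varepsilon$-neighbourhood of $\Omega_t$ lies in $\Omega_{t-\varepsilon}$, whose volume is $|\Omega_t|+\int_{t-\varepsilon}^t|M_\tau|\,d\tau$. So $-\frac d{dt}|M_t|\ge\mathcal M(\overline{\Omega_t})$ wherever the derivative exists, which gives $\varrho'\le-1$ there. As $\varrho$ is monotone, $0<\varrho(t)\le R-t$.

For the last inequality, let $t>0$, $x\in M_t$, and let $y\in M$ be a nearest point to $x$. A ball inside $\Omega$ touches $M$ at $y$. So the normal $\eta$ at $y$ is unique, and $x=y\cos t-\eta\sin t$. For two such pairs,
$$\ip{x_j}{\eta_i}\le-\sin t=\ip{x_i}{\eta_i},\qquad\text{so}\qquad\ip{x_1-x_2}{\eta_1-\eta_2}\ge0 .$$
Therefore $|x_1-x_2|^2\le\ip{x_1-x_2}{y_1-y_2}\cos t$. Thus $y\mapsto x$ maps a compact subset of $M$ onto $M_t$ with Lipschitz constant $\cos t$. At almost every $x\in M_t$ the normal is unique and equals $y\sin t+\eta\cos t$, and then
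$$x\cos r-\eta_t\sin r=y\cos R-\eta\sin R .$$
So the nonnegative integrands of $\mathcal E(t)$ and $\mathcal E(0)$ agree at corresponding points, while areas are multiplied by at most $\cos^{n-1}t$.
\end{proof}

For $0\le t\le R$ we compare $\Omega_t$ with $B(r)$ through
$$\delta(t)=|B(r)|-|\Omega_t|,\qquad X(t)=\int_{\Omega_t\triangle B(r)}|z-\cos r|,\qquad Z(t)=\int_{M_t}(z-\cos r).$$
Note that $X=\int_{B(r)}(z-\cos r)-\int_{\Omega_t}(z-\cos r)$. By the coarea formula and Lemmas \ref{crofton} and \ref{par}, $\delta$ and $X$ are Lipschitz, vanish at $t=R$, and satisfy almost everywhere
\begin{equation}\label{monot}
\delta'=|M_t|-|S(r)|\le0,\qquad X'=Z-\delta\sin r\le0 .
\end{equation}
Since $\Delta z=-nz$, we also have
\begin{equation}\label{flux}
\int_{M_t}\ip p{\eta_t}=-n\int_{\Omega_t}z=-|S(r)|\sin r+n\delta\cos r+nX .
\end{equation}
Put $\delta_0=\delta(0)\ge0$. By the equality case of the isoperimetric inequality, $\delta_0=0$ only if $\Omega$ is a geodesic ball.

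We now define the test functions. On $[0,R]$ let
$$f(r)=\frac{g(r)}{\sin r}\cdot\frac s{g(R)},\qquad f_0=f(0)=\frac s{n\,g(R)}=c+\frac{s\,\alpha(R)}n .$$
Then $f$ increases to $f(R)=1$, and \eqref{alpha} gives
\begin{equation}\label{fid}
f'=\alpha f,\qquad(f\cos r)'=-\gamma f,\qquad(n\cos r+\alpha\sin r)f=nf_0 .
\end{equation}
By Lemma \ref{sph}, $n\gamma f^2\le(\alpha f^2\sin r)'$. Hence
\begin{equation}\label{gam}
n\int_0^R\gamma f^2\,dr\le s\,\alpha(R)\le\sqrt n .
\end{equation}
Let $\bar x=|M|^{-1}\int_Mx$. Since $|\bar x|<1$, the number
$$\Lambda=\big(\nu_1(\Omega)-\nu(R)\big)\,|M|\,(1-|\bar x|^2)$$
has the sign of $\nu_1(\Omega)-\nu_1(B(R))$.

\begin{lemma}\label{master}
For every centre $p$, with $f$ and $\gamma$ evaluated at $r=R-t$,
\begin{equation}\label{main}
\Lambda\le n\int_0^Rf^2\delta'\,dt+2n\int_0^R\gamma f^2X\,dt+2f_0s\,\alpha(R)\,\delta_0+\nu(R)|M|(|\bar x|^2-c^2).
\end{equation}
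\end{lemma}
\begin{proof}
Consider the Lipschitz map $U:\overline\Omega\to\mathbb R^{n+1}$ given by
$$U(x)=f(r)\,(x-p\cos r)+cp,\qquad r=R-d(x).$$
On $M$ it equals $x$. Applying \eqref{ray} to the components of $U-\bar x$ gives
$$\nu_1(\Omega)|M|(1-|\bar x|^2)\le\int_\Omega|\nabla U|^2 .$$
By \eqref{fid}, almost everywhere
$$|\nabla U|^2=f^2\big(n+\alpha^2+\gamma^2+2\alpha\gamma z+2\gamma\ip p{\eta_t}\big).$$
For $\Omega=B(R)$ we have $U=sg(\rho)\theta/g(R)+cp$, whose energy is $\nu(R)s^2|M|$ by \eqref{ball}. We subtract the two energies level by level, using \eqref{flux} and then \eqref{monot}:
\begin{align*}
&\int_\Omega|\nabla U|^2-\nu(R)s^2|M|\\
&\quad=\int_0^Rf^2\Big((n+\alpha^2+\gamma^2+2\alpha\gamma\cos r)\delta'+2\alpha\gamma Z+2n\gamma(\delta\cos r+X)\Big)dt\\
&\quad\le\int_0^Rf^2\Big(n\delta'+2n\gamma X+2\gamma(\alpha\sin r+n\cos r)\delta_0\Big)dt .
\end{align*}
By \eqref{fid}, the coefficient of $\delta_0$ integrates to $2nf_0(f_0-c)=2f_0s\,\alpha(R)$. This proves \eqref{main}.
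\end{proof}

\begin{proof}[Proof of theorem \ref{thm3} for $R\le\pi/6$]
The vector $\bar x$ lies in the closed cone over $\Omega$, so we can take $p\in\overline\Omega$ with $\bar x=|\bar x|p$. Put $\kappa=2s^3/c<\cot R$ and
$$\psi(\rho)=\sin\rho-s-\kappa(c-\cos\rho)=(c-\cos\rho)\Big(\cot\frac{\rho+R}2-\kappa\Big).$$
This function is negative on $[0,R)$, then positive, and then negative up to $\pi$. Its mean over $\Sn$ is
$$\frac{W_n}{W_{n-1}}-s-2s^3\ge\frac{W_3}{W_2}-\frac34=\frac8{3\pi}-\frac34>0,$$
since $W_j$ is log-convex in $j$. Hence $\int_R^\rho\psi\phi\ge0$ for every $\rho\in[0,\pi]$. As $\overline\Omega$ is star-shaped about $p$, integration along rays gives $\int_\Omega\psi\ge\int_{B(R)}\psi$. The first inequality of Lemma \ref{crofton} now yields
$$|M|(|\bar x|-c)\le s\delta_0-\kappa X(0).$$
The bound $\alpha\le\tan r$ means that $sc\,\nu(R)\le1$, and also that $\alpha(R)\le s^2\nu(R)$. Multiplying the last display by $\nu(R)(|\bar x|+c)$, we obtain
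$$\nu(R)|M|(|\bar x|^2-c^2)\le\frac{1+c}c\,\delta_0-2s\,\alpha(R)X(0).$$
By \eqref{monot} and \eqref{gam}, the first two terms on the right of \eqref{main} are at most $-nf_0^2\delta_0$ and $2s\,\alpha(R)X(0)$. Therefore
$$\Lambda\le-\Big(nc^2-\frac{s^2\alpha(R)^2}n-\frac{1+c}c\Big)\delta_0\le-\Big(\frac94-\frac1{36}-1-\frac2{\sqrt3}\Big)\delta_0\le-\frac{\delta_0}{20}.$$
This gives the inequality and its equality case.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm3} for large $n$]
This time choose $p$ with $b(\Omega)=|b(\Omega)|p$. We show that the first term on the right of \eqref{main} is at most $-n^{4/5}\delta_0/98$, and that the others add up to at most $Cn^{3/5}\delta_0$.

Since $g/\sin r$ is increasing, \eqref{wallis} and Lemma \ref{sph} give
\begin{equation}\label{f0}
\frac1{2\sqrt n}\le f_0\le\min\Big(1,\ c+\frac1{\sqrt n}\Big).
\end{equation}

\emph{Step 1: the size of $X(0)$.} We claim that
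\begin{equation}\label{X0}
X(0)\le2\delta_0+C\,(f_0^2+n^{-2/3})\,\frac{nf_0}s\,\delta_0 .
\end{equation}
We have $X(0)=b_R-|b(\Omega)|-c\delta_0\le|B(R)|$, so the claim is clear if $\delta_0\ge|B(R)|/2$. Otherwise let $R'\le R$ satisfy $|B(R')|=|\Omega|$. Then $b_R-b_{R'}\le\delta_0$ and
$$0\le\cos R'\le\frac{b_{R'}}{|\Omega|}\le\frac{2b_R}{|B(R)|}=2f_0 .$$
Since $g$ is increasing,
$$|M|-|S(R')|=\frac{|B(R)|}{g(R)}-\frac{|\Omega|}{g(R')}\le\frac{\delta_0}{g(R)}=\frac{nf_0}s\,\delta_0 .$$
So \eqref{X0} follows from Theorem \ref{stab}.

\emph{Step 2: the deficit lies near the boundary.} Put $\tau=n^{-2/5}$. We claim that for large $n$ there is $T\le\min(R,3\tau)$ with
\begin{equation}\label{loc}
\delta(T)+X(T)\le\delta_0/2 .
\end{equation}
If $R\le3\tau$, take $T=R$. Suppose then that $R>3\tau$, so that $s\ge\tau$.

Consider the vector field $\xi=-s\nabla z/(1-cz)$. On $S(R)$ it is the outer unit normal. On $M$, the integrand of $\mathcal E(0)$ equals $(1-cz)(1-\ip\xi\eta)$. Hence
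$$\mathcal E(0)\le2\int_M(1-\ip\xi\eta)=2\int_{B(R)}\operatorname{div}\xi-2\int_\Omega\operatorname{div}\xi,$$
where
$$\operatorname{div}\xi=\frac{nsz}{1-cz}-\frac{sc(1-z^2)}{(1-cz)^2}.$$
As $1-cz\ge s^2/2$, this function of $z$ and its derivative are bounded by $Cns^{-6}$. With \eqref{X0} we get
$$\mathcal E(0)\le Cns^{-6}(\delta_0+X(0))\le Cn^2s^{-7}\delta_0\le Cn^5\delta_0 .$$
Now $\cos^{n-1}\tau\le e^{-(n-1)\tau^2/2}$ and $n\tau^2=n^{1/5}$. So Lemma \ref{par} gives $\mathcal E(t)\le\delta_0$ for all $t\ge\tau$, once $n$ is large.

On the other hand, \eqref{monot} and \eqref{flux} give, for almost every $t$,
\begin{align*}
\mathcal E(t)&=\delta'\sin^2r-Z\cos r+n(\delta\cos r+X)\sin r\\
&\ge\delta'+(n-1)(\delta+X)\sin r\cos r .
\end{align*}
For $\tau\le t\le2\tau$ we have $\tau\le r\le\pi/2-\tau$, so $\sin r\cos r\ge\tau/2$. Integrating over this interval, and using that $\delta+X$ is nonincreasing, we find
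$$\tfrac12(n-1)\tau^2\big(\delta(2\tau)+X(2\tau)\big)\le(1+\tau)\delta_0 .$$
For large $n$ this proves \eqref{loc} with $T=2\tau$.

\emph{Step 3: the four terms of \eqref{main}.} By \eqref{fid}, the monotonicity of $\alpha$, and \eqref{f0},
$$f(R-t)\ge\frac{f_0}{f_0+t}\ge\frac1{7n^{1/10}}\qquad\text{for }0\le t\le T .$$
Since $\delta'\le0$, it follows from \eqref{loc} that
$$n\int_0^Rf^2\delta'\,dt\le-\frac{n^{4/5}}{49}\big(\delta_0-\delta(T)\big)\le-\frac{n^{4/5}}{98}\,\delta_0 .$$

Lemma \ref{sph} and \eqref{f0} give $n\gamma\le s\min(n,2/c^2)\le6s/f_0^2$ on $[0,R]$. We bound $X(t)$ by \eqref{X0} for $t\le T$ and by \eqref{loc} for $t\ge T$. With \eqref{gam} and \eqref{f0} this yields
$$2n\int_0^R\gamma f^2X\,dt\le4\sqrt n\,\delta_0+CTn\Big(f_0+\frac{n^{-2/3}}{f_0}\Big)\delta_0\le Cn^{3/5}\delta_0 .$$

The third term is at most $2\sqrt n\,\delta_0$.

For the fourth, apply Lemma \ref{crofton} with a centre in the direction of $\bar x$. It gives $|M|(|\bar x|-c)\le s\delta_0$, and in particular $|\bar x|\le c+g(R)$. Since $sc\,\nu(R)\le1$ and $\nu(R)g(R)=g'(R)\le1$,
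$$\nu(R)|M|(|\bar x|^2-c^2)\le s\,\nu(R)\,(2c+g(R))\,\delta_0\le3\delta_0 .$$

Altogether
$$\Lambda\le-\Big(\frac{n^{4/5}}{98}-Cn^{3/5}\Big)\delta_0 .$$
None of the lower bounds imposed on $n$ depends on $R$ or $\Omega$. So there is $n_0$ such that, for $n\ge n_0$, we have $\nu_1(\Omega)<\nu_1(B(R))$ unless $\delta_0=0$, in which case $\Omega$ is a geodesic ball.
\end{proof}

\begin{remark}
The proof also gives a remainder term. After enlarging $n_0$, every convex domain $\Omega\subset\Sn$ with $n\ge n_0$ satisfies
$$\nu_1(B(R))-\nu_1(\Omega)\ \ge\ \frac{n^{4/5}}{100}\cdot\frac{|B(R)|-|\Omega|}{|\partial\Omega|}.$$
\end{remark}

\end{document}
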